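# Rational solutions of dressing chains and Noumi–Yamada systems of every period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rational solutions of the periodic dressing chain with nonzero shift, or equivalently of the Noumi–Yamada system $A^{(1)}_{p-1}$, for every period $p$. Completeness was previously known for odd $p$ and for $p\le 6$. We determine the parameters that admit rational solutions, count the solutions exactly, and express each one by Laguerre Wronskians. We also show that a solution with no singularities near infinity in a sector of opening greater than $3\pi/2$ is rational, and that this angle is sharp. As an application we classify the even monodromy-free rational extensions of the radial oscillator, proving a conjecture of Masoero and Ruzza.

## 1. Introduction

Fix an integer $p\ge1$, a number $\Delta\neq0$, and complex numbers $\lambda_i$ ($i\in\mathbb Z$) with $\lambda_{i+p}=\lambda_i+\Delta$. The $p$-periodic dressing chain [1, 2] is

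$$
(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=\lambda_i-\lambda_{i+1},\qquad w_{i+p}=w_i,\qquad \sum_{i=0}^{p-1}w_i=-\frac{\Delta z}{2}. \tag{1}
$$

The last equation follows from the others up to a constant, which is removed by translating $z$. The differential equations say that there are potentials $U_i$ with

$$
U_i=w_i'+w_i^2+\lambda_i,\qquad U_{i+1}=-w_i'+w_i^2+\lambda_i . \tag{2}
$$

These satisfy $U_{i+p}=U_i+\Delta$. The scaling $w_i(z)\mapsto \kappa w_i(\kappa z)$, $\lambda_i\mapsto\kappa^2\lambda_i$ lets us give $\Delta$ any nonzero value.

For $p\geq3$, the chain is equivalent to the Noumi–Yamada system $A^{(1)}_{p-1}$ [3] with parameters $\alpha_i=(\lambda_{i+1}-\lambda_i)/\Delta$. Section 7 recalls the dictionary. The cases $p=3$ and $p=4$ are the Painlevé equations IV and V.

### 1.1. Known results

Gómez-Ullate, Grandati and Milson [4] classified cyclic Maya diagrams and used them to construct rational solutions from Hermite Wronskians. In [5], building on Oblomkov [6] and Veselov [7], they proved that for **odd** $p$ these are all the rational solutions. They left the corresponding result for even $p$ as a conjecture.

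For **even** $p$, the following was known.

* Tsuda [8] and Gómez-Ullate, Grandati, Lombardo and Milson [9] constructed solutions from universal characters and Laguerre Wronskians.
* Kitaev, Law and McLeod [10] classified the case $p=4$, and Matsuda [11] classified the case $p=6$.
* Aratyn, Gomes, Lobo and Zimerman conjectured that all rational solutions are generated from first-degree polynomial seeds [12]. They also asked how many rational solutions can share the same parameters when $p>4$ [13].

To my knowledge, no completeness theorem was known for any even $p\ge8$.

The proof in [5] rests on Oblomkov's classification of monodromy-free potentials with quadratic growth. Its analogue for even potentials with an arbitrary inverse-square term at the origin was conjectured by Masoero and Ruzza [14, Conjecture 5.14].

### 1.2. New results

Put
$$q_i=e^{2\pi \mathrm i\lambda_i/\Delta},\qquad Q=\{q_0,\dots,q_{p-1}\},\qquad s=|Q|.$$
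The *multiplicity* of $q\in Q$ is the number of $i\in\{0,\dots,p-1\}$ with $q_i=q$. A *regular $m$-gon* ($m\ge1$) is a coset in $\mathbb C^*$ of the group of $m$-th roots of unity.

**Theorem 1 (existence and number).** *The chain (1) has a rational solution exactly in the following cases.*

| $p$ | multiplicities | the set $Q$ | number of rational solutions |
|---|---|---|---|
| odd | all odd | a regular $s$-gon | $1$ |
| even | all odd | two disjoint regular $(s/2)$-gons | $1$ |
| even | all even | a regular $s$-gon | $2^{p/2-s}$ |

The first row restates the classification of [5]. The other two rows are the new content. In particular, for even $p\ge4$ the largest possible number of rational solutions is $2^{p/2-1}$, attained exactly when all $\alpha_i$ are integers. For $p=6$ this gives the four solutions of case (a-3) in [11].

To describe the solutions, call a $p$-periodic sequence of signs $\epsilon_i=\pm1$ a *type* if
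$$k:=\epsilon_0+\dots+\epsilon_{p-1}>0.$$
For $x\in\mathbb C$ put
$$
\Lambda=\{\lambda_i:i\in\mathbb Z\},\qquad J(x)=\{j\in\mathbb Z:\lambda_j=x\},\qquad n_i(x)=\sum_{j\in J(x),\ j<i}\epsilon_j .
$$
The set $J(x)$ is finite. For $x\in\Lambda$, its size is the multiplicity of $e^{2\pi \mathrm ix/\Delta}$.

A type is *admissible* if $\Lambda+2\Delta/k=\Lambda$ and there is $h\in\{1,2\}$ such that, for every $x\in\Lambda$,

$$
0\le n_i(x)\le h\quad\text{for all } i,\qquad \sum_{j\in J(x)}\epsilon_j=h. \tag{3}
$$

Thus the signs at each point of $\Lambda$ form a walk from $0$ to $h$ inside $[0,h]$.

For $\theta\in\mathbb C$ and $n\geq0$, let
$$
\phi_n^{\pm}=z^{\theta+1/2}e^{\mp z^2/2}L_n^{(\theta)}(\pm z^2),
$$
where $L_n^{(\theta)}$ is the Laguerre polynomial. A *Laguerre Wronskian* with parameter $\theta$ is the Wronskian of finitely many distinct functions from this list. The empty Wronskian is $1$.

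**Theorem 2 (classification).** *Every rational solution of (1) is odd and has a unique type $\epsilon$ such that*

$$
w_i=-\epsilon_i\frac{\Delta}{2k}\,z+O(1/z)\qquad(z\to\infty). \tag{4}
$$

*This gives a bijection between rational solutions and admissible types. After scaling to $\Delta=2k$, the solution is*
$$w_i=\big(\log(\tau_{i+1}/\tau_i)\big)',\qquad 0\le i<p,$$
*where $\tau_0,\dots,\tau_p$ are the explicit Laguerre Wronskians of Section 4.*

By a *sector* we mean a set $\{|z|>R,\ \varphi_1<\arg z<\varphi_2\}$. Its *opening* is $\varphi_2-\varphi_1\le 2\pi$.

**Theorem 3 (rigidity).** *A solution of (1) that is holomorphic in a sector of opening greater than $3\pi/2$ is rational. In particular, every algebraic solution is rational. For each $p\ge3$, the constant $3\pi/2$ cannot be decreased.*

Write $D=d/dz$.

**Theorem 4 (potentials).** *Let $U$ be a rational function with $U=z^2+O(1)$ at infinity, and let $\mathcal L=-D^2+U$. The following are equivalent.*

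(a) *$U$ is even and has at most a double pole at $0$, and for every $\lambda$ all solutions of $\mathcal L\psi=\lambda\psi$ are meromorphic near every point of $\mathbb C^*$.*

(b) *There are $\Delta\ne0$ and a nonzero differential operator $A$ with rational coefficients such that $A\mathcal L=(\mathcal L+\Delta)A$.*

(c) *$U=z^2+(\theta^2-\frac14)z^{-2}+C-2(\log\tau)''$ for some constants $\theta,C$ and some Laguerre Wronskian $\tau$ with parameter $\theta$.*

The implication (a)⇒(c) is the conjecture of [14], with "symmetric rational extension" understood as in (a).

Finally, Corollary 11 shows that every rational solution is a Bäcklund transform of a first-degree seed. This proves the conjecture of [12] with the full Bäcklund group in place of its translation subgroup.

### 1.3. Method

Theorems 1–3 use no analysis at the finite poles. We treat the Stokes multipliers at infinity as entire functions of the spectral parameter, as in Sibuya's work [15]. Periodicity forces a monodromy trace to be constant, and a count of zeros then gives (3).

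The construction in Section 4 follows the Maya diagram method of [4, 9], in a form that remains valid for integer $\theta$.

## 2. Behaviour at infinity

Write $\|w\|=\max_i|w_i|$. A *proper subsector* is obtained by strictly increasing $R$ and $\varphi_1$ and strictly decreasing $\varphi_2$.

**Lemma 5.** *Let $w$ be a solution of (1) holomorphic in a sector $S$. There is a unique type $\epsilon$ such that (4) holds in every proper subsector.*

*Proof. Step 1: $w=O(z)$ in proper subsectors.* We select points by a weighted maximum, as in Zalcman's rescaling lemma.

Suppose that $\zeta_n\to\infty$ in a proper subsector and $\|w(\zeta_n)\|/|\zeta_n|\to\infty$. For large $n$, the disc $|z-\zeta_n|\le1$ lies in $S$. Let $z_n$ maximize $(1-|z-\zeta_n|)^2\|w(z)\|$ on this disc, and put
$$\delta=\tfrac12(1-|z_n-\zeta_n|)\le\tfrac12,\qquad N=\|w(z_n)\|.$$
Then $4\delta^2N\ge\|w(\zeta_n)\|$, so

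$$
\delta^2N/|z_n|\to\infty. \tag{5}
$$

All implied constants below are independent of $n$.

By maximality, $\|w\|\le4N$ on $|z-z_n|\le\delta$. Cauchy's estimate gives $\|w'\|\le 8N/\delta$ on $|z-z_n|\le\delta/2$. On that disc (1) gives
$$w_{i+1}^2-w_i^2=O(N/\delta)=o(N^2).$$
Hence there are $p$-periodic signs $\sigma_i$, depending on $n$, such that the functions $g_i=\sigma_iw_i$ satisfy
$$g_i(z_n)=g_0(z_n)(1+o(1)),\qquad |g_0(z_n)|=N(1+o(1)).$$

On the disc $B=\{|z-z_n|\le\delta/32\}$, each $g_i$ differs from $g_i(z_n)$ by at most $N/4$. So $|g_i+g_{i+1}|\ge N$ on $B$ for large $n$, and

$$
g_{i+1}-g_i=\frac{\lambda_i-\lambda_{i+1}-\sigma_ig_i'-\sigma_{i+1}g_{i+1}'}{g_i+g_{i+1}}=O(1/\delta)\quad\text{on }B. \tag{6}
$$

Consequently $g_i-g_0=O(\delta^{-1})$ on $B$, and $g_i'-g_0'=O(\delta^{-2})$ at $z_n$.

From now on we evaluate at $z_n$ and sum over one period. We have
$$-\Delta z_n/2=\sum\sigma_ig_i=g_0\sum\sigma_i+O(1/\delta).$$
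By (5), both $|z_n|$ and $1/\delta$ are $o(N)$. This forces $\sum\sigma_i=0$ for large $n$. So there is a $p$-periodic sequence $t_i$ with $t_0=0$ and $t_{i+1}-t_i=\sigma_i$.

Substituting the estimates for $g_i-g_0$ and $g_i'-g_0'$ back into (6) gives
$$
g_{i+1}-g_i=-(\sigma_i+\sigma_{i+1})\frac{g_0'}{2g_0}+O\Big(\frac1{\delta^2N}\Big).
$$
Summation by parts now yields
$$
-\frac{\Delta z_n}2=-\sum t_{i+1}(g_{i+1}-g_i)=\frac{g_0'}{2g_0}\sum t_{i+1}(t_{i+2}-t_i)+o(1).
$$
The last sum vanishes by periodicity. This contradicts $z_n\to\infty$.

*Step 2.* By Step 1 and Cauchy's estimate, $w'=O(1)$ in proper subsectors. Hence $w_i^2-w_0^2=O(1)$. Since $\|w\|\ge|\Delta z|/(2p)$, we get $|w_0|\ge c|z|$ for large $z$, with $c>0$.

By connectedness, $w_i/w_0=\sigma_i+O(z^{-2})$ with constant signs $\sigma_i$. Summing gives
$$w_0\sum\sigma_i=-\Delta z/2+O(1/z).$$
So $\sum\sigma_i\neq0$, and (4) holds for the unique choice $\epsilon=\pm\sigma$ with $k>0$. ∎

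**Lemma 6.** *Two solutions of (1) that are holomorphic in a sector of opening greater than $\pi/2$ and have the same type are equal.*

*Proof.* Let $v$ be their difference. Choose a proper subsector $S'$, and a proper subsector $S''$ of $S'$ with opening greater than $\pi/2$.

In $S'$ the function $v$ is bounded and $\sum v_i=0$. Subtracting the two chains gives
$$
\frac{\Delta z}{k}(\epsilon_{i+1}v_{i+1}-\epsilon_iv_i)=(v_i+v_{i+1})'+O(\|v\|/|z|).
$$
The kernel of the linear map $v\mapsto(\epsilon_{i+1}v_{i+1}-\epsilon_iv_i)_i$ is spanned by $\epsilon$. Since $k\ne0$, the map is injective on the hyperplane $\sum v_i=0$. Therefore
$$|z|\,\|v(z)\|\le C\|v'(z)\|\qquad\text{for large }z\in S'.$$

Choose $c\in(0,\frac12)$ such that, for large $z\in S''$, the disc $|\zeta-z|\le c|z|$ lies in $S'$. Put
$$m(r)=\max_{|\zeta-z|\le r}\|v(\zeta)\|,\qquad \rho=2eC/|z|.$$
If $r+\rho\le c|z|$, the last inequality and Cauchy's estimate give
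$$m(r)\le \frac{2C}{|z|}\cdot\frac{m(r+\rho)}{\rho}=e^{-1}m(r+\rho).$$
Iterating $\lfloor c|z|/\rho\rfloor$ times gives $v=O(e^{-c'|z|^2})$ in $S''$, with $c'>0$.

A holomorphic function with this decay in a sector of opening greater than $\pi/2$ vanishes identically. This is Watson's uniqueness lemma, a standard consequence of the Phragmén–Lindelöf principle. ∎

**Lemma 7.** *A solution holomorphic in a sector $S$ of opening greater than $3\pi/2$ extends to an odd holomorphic solution on a region $|z|>R$, and (4) holds there.*

*Proof.* We may assume that the opening is less than $2\pi$. The function $-w(-z)$ is a solution on $-S$ with the same type as $w$. The set $S\cap(-S)$ consists of two sectors of opening greater than $\pi/2$, and the two solutions agree on both by Lemma 6.

They therefore glue to an odd solution on $S\cup(-S)$. Proper subsectors of $S$ and $-S$ cover a punctured neighbourhood of infinity, so (4) holds there. ∎

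## 3. The type is admissible

We use the following classical existence theorem. It is the theory of an irregular singularity of rank one with a parameter [16, Chapter 7, §§2–3], applied to $z^{1/2}\psi$ in the variable $t=z^2$.

**Recessive solutions.** *Let $U=z^2+u+O(z^{-2})$ be even and holomorphic for $|z|>R$, and put $\nu=(\lambda-u)/2$. On the universal cover of $\{|z|>R\}$, the equation $\psi''=(U-\lambda)\psi$ has solutions $y,\tilde y$, entire in $\lambda$, such that for each fixed $\lambda$*

$$
\begin{aligned}
y&=e^{-z^2/2}z^{\nu-1/2}\big(1+O(z^{-2})\big), &&|\arg z|\le\pi/2,\\
\tilde y&=e^{z^2/2}z^{-\nu-1/2}\big(1+O(z^{-2})\big), &&0\le\arg z\le\pi .
\end{aligned}\tag{7}
$$

These formulas may be differentiated along interior rays.

**Proposition 8.** *Let $w$ be an odd solution of (1), holomorphic for $|z|>R$ and satisfying (4). Then its type is admissible.*

*Proof.* Scale so that $\Delta=2k$. By (2), the potentials $U_i$ are even and
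$$U_i=z^2+u_i+O(z^{-2}),\qquad u_{i+1}=u_i+2\epsilon_i.$$
Put $\nu_i=(\lambda-u_i)/2$, so that $\nu_{i+1}=\nu_i-\epsilon_i$.

Let $\mathcal S_i(\lambda)$ be the space of solutions of $\psi''=(U_i-\lambda)\psi$ on the universal cover. The half-turn
$$(H\psi)(z)=\psi(e^{\mathrm i\pi}z)$$
acts on $\mathcal S_i(\lambda)$. It reverses the sign of Wronskians, so its determinant is $-1$. Let $T_i(\lambda)$ be its trace.

By (2), the operator $A_i=D-w_i$ maps $\mathcal S_i(\lambda)$ to $\mathcal S_{i+1}(\lambda)$, and
$$(A_i\psi)'=-w_iA_i\psi+(\lambda_i-\lambda)\psi.$$
From this identity and the oddness of $w_i$ we obtain

$$
\operatorname{Wr}(A_i\phi,A_i\psi)=(\lambda-\lambda_i)\operatorname{Wr}(\phi,\psi),\qquad A_iH=-HA_i. \tag{8}
$$

*Step 1: the traces are constant.* The function $T_0$ is computed by integrating the equation along a fixed half-circle, so it is entire. Gronwall's inequality, applied to the vector $((1+|\lambda|)^{1/2}\psi,\ \psi')$, gives
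$$|T_0(\lambda)|\le Ce^{C|\lambda|^{1/2}}.$$

For $\lambda\ne\lambda_i$ the map $A_i$ is invertible, so (8) gives $T_{i+1}=-T_i$. Since $U_p=U_0+\Delta$, we obtain
$$T_0(\lambda-\Delta)=T_p(\lambda)=(-1)^pT_0(\lambda).$$
Thus $T_0-T_0(0)$ vanishes on $2\Delta\mathbb Z$. By Jensen's formula, a nonzero entire function with the above growth has only $O(r^{1/2})$ zeros in $|\lambda|\le r$. Hence $T_0$ is constant.

*Step 2: the product of the Stokes multipliers.* Let $y_i,\tilde y_i$ be the solutions (7) for $U_i$. Evaluation along $\arg z=\pi/4$ gives $\operatorname{Wr}(y_i,\tilde y_i)=2$. We can therefore write
$$
Hy_i=a_iy_i+b_i\tilde y_i,\qquad H\tilde y_i=c_iy_i+d_i\tilde y_i,
$$
with coefficients entire in $\lambda$. Evaluation of $\operatorname{Wr}(y_i,H\tilde y_i)$ along $\arg z=-\pi/4$ gives
$$d_i=e^{-\mathrm i\pi(\nu_i+1/2)}.$$
From $a_i+d_i=T_i$ and $a_id_i-b_ic_i=-1$ we get

$$
b_ic_i=d_i\,(T_i+2\mathrm i\cos\pi\nu_i)=(-1)^id_iF,\qquad F(\lambda):=T_0+2\mathrm i\cos\frac{\pi(\lambda-u_0)}2 . \tag{9}
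$$

The function $F$ has period $4$. Modulo $4$ it has either two simple zeros or one double zero. Let $h\in\{1,2\}$ be the common multiplicity of its zeros.

Since $k\equiv p \pmod 2$, Step 1 also gives $F(\lambda-\Delta)=(-1)^pF(\lambda)$. Counted with multiplicity, $F$ has $2k$ zeros modulo $4k$, and hence exactly $k$ zeros modulo $\Delta=2k$.

As $d_i$ never vanishes, (9) implies

$$
0\le\operatorname{ord}_xc_i\le\operatorname{ord}_xF\qquad(x\in\mathbb C,\ i\in\mathbb Z). \tag{10}
$$

*Step 3: one Darboux step.* The function $A_iy_i$ decays on $\arg z=0$, and $A_i\tilde y_i$ decays on $\arg z=\pi/2$. Hence
$$A_iy_i=\gamma y_{i+1},\qquad A_i\tilde y_i=\tilde\gamma\tilde y_{i+1},$$
and $\gamma\tilde\gamma=\lambda-\lambda_i$ by (8).

Comparing leading terms in (7) shows that $\tilde\gamma=2$ if $\epsilon_i=1$, and that $\gamma=-2$ if $\epsilon_i=-1$. Applying $A_i$ to the formula for $H\tilde y_i$ gives $-\tilde\gamma c_{i+1}=\gamma c_i$. Therefore

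$$
c_{i+1}=-\Big(\frac{\lambda-\lambda_i}4\Big)^{\epsilon_i}c_i . \tag{11}
$$

*Step 4: counting zeros.* Fix $x\in\mathbb C$. By (11), the integer $\operatorname{ord}_xc_i$ changes by $\epsilon_i$ at the steps $i\in J(x)$ and is unchanged at all other steps. By (10),

$$
\sum_{j\in J(x)}\epsilon_j\le\operatorname{ord}_xF. \tag{12}
$$

Sum (12) over any set of representatives $x$ of $\mathbb C/\Delta\mathbb Z$. The sets $J(x)$ together form a complete residue system modulo $p$, so the left sides add up to $k$. The right sides also add up to $k$, by Step 2. Thus (12) is an equality for every $x$.

Together with (10), this forces $\operatorname{ord}_xc_i=0$ for $i\ll0$. Hence $\operatorname{ord}_xc_i=n_i(x)$ for all $i$.

If $F(x)=0$, equality in (12) shows that $J(x)\neq\emptyset$. If $J(x)\ne\emptyset$, then $\operatorname{ord}_xc_i$ is not constant in $i$, so $F(x)=0$ by (10). Therefore $\Lambda$ is exactly the zero set of $F$, and it is invariant under translation by $4=2\Delta/k$. Finally, (10) and equality in (12) are the conditions (3). ∎

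## 4. Every admissible type occurs

### 4.1. Wronskians attached to pairs of Maya diagrams

We use the identity

$$
\operatorname{Wr}(\phi,g_1,\dots,g_r)=\phi\operatorname{Wr}(Ag_1,\dots,Ag_r),\qquad Ag=\phi\,(g/\phi)'. \tag{13}
$$

By induction it gives Crum's theorem [17] in the following form.

**Crum's theorem.** *Let $g_1,\dots,g_r,g$ be linearly independent eigenfunctions of $-D^2+V$, where $g$ has eigenvalue $\mu$. The eigenvalues need not be distinct. Put*
$$\tau=\operatorname{Wr}(g_1,\dots,g_r),\qquad \hat\tau=\operatorname{Wr}(g_1,\dots,g_r,g),\qquad w=(\log(\hat\tau/\tau))'.$$
*Then*

$$
V-2(\log\tau)''=w'+w^2+\mu,\qquad V-2(\log\hat\tau)''=-w'+w^2+\mu . \tag{14}
$$

Let $\Lambda^+$ and $\Lambda^-$ be cosets of $4\mathbb Z$ in $\mathbb C$, possibly equal. A *Maya diagram* in such a coset is a subset that contains all points far enough to the left and no points far enough to the right.

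Let $\mathbf M=(M^+,M^-)$ be a pair of Maya diagrams with $M^\pm\subset\Lambda^\pm$. A *frame* for $\mathbf M$ is a pair $(\xi,\eta)\in\Lambda^+\times\Lambda^-$ such that
$$
M^+\supset\{\xi-4,\xi-8,\dots\},\qquad M^-\subset\{\eta,\eta-4,\dots\}.
$$
Moving $\xi$ to the left or $\eta$ to the right gives another frame. So any finite family of pairs has a common frame.

Given a frame, put
$$
\theta=\frac{\xi-\eta}4-1,\qquad V_{\xi,\eta}=z^2+\frac{\theta^2-\frac14}{z^2}+\frac{\xi+\eta}2 .
$$
By Laguerre's equation, $\phi_n^+$ and $\phi_n^-$ are eigenfunctions of $-D^2+V_{\xi,\eta}$ with eigenvalues $\xi+4n$ and $\eta-4n$. They are linearly independent for every $\theta$, because $L_n^{(\theta)}$ always has degree exactly $n$. Define

$$
\tau_{\mathbf M}=\operatorname{Wr}\big(\phi_n^+:\ \xi+4n\in M^+;\ \ \phi_n^-:\ \eta-4n\notin M^-\big),\qquad U_{\mathbf M}=V_{\xi,\eta}-2(\log\tau_{\mathbf M})'', \tag{15}
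$$

where $n$ ranges over the nonnegative integers.

If a Laguerre Wronskian $\tau$ contains $r_\pm$ functions $\phi_n^\pm$, then for some $\gamma\in\mathbb C$

$$
\tau=z^{\gamma}e^{(r_--r_+)z^2/2}\cdot(\text{a nonzero polynomial in }z^2). \tag{16}
$$

**Lemma 9.** *The potential $U_{\mathbf M}$ does not depend on the frame. A quotient $\tau_{\mathbf M'}/\tau_{\mathbf M}$, computed in a common frame, is independent of that frame up to a nonzero constant. Translating the diagrams by $c\in4\mathbb Z$ adds $c$ to the potential and preserves such quotients up to constants.*

*Proof.* Any two frames are connected by steps that move one coordinate by $4$. So it suffices to compare $(\xi,\eta)$ with $(\xi+4,\eta)$ or with $(\xi,\eta-4)$, when both are frames.

In the first case $\phi_0^+$ occurs in (15), and in the second case $\phi_0^-$ does. In both cases $\theta$ increases by $1$. Apply (13) with $\phi=\phi_0^\pm$. The identities
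$$
\frac{d}{dt}L_{n+1}^{(\theta)}(t)=-L_n^{(\theta+1)}(t),\qquad \frac d{dt}\big(e^{-t}L_n^{(\theta)}(t)\big)=-e^{-t}L_n^{(\theta+1)}(t)
$$
give
$$
A\phi_{n+1}^\pm=\mp2\,\phi_n^\pm\big|_{\theta\to\theta+1},\qquad A\phi_n^\mp=\pm2\,\phi_n^\mp\big|_{\theta\to\theta+1}.
$$
So the old Wronskian is a nonzero constant times $\phi_0^\pm$ times the new one. Moreover,
$$V_{\xi,\eta}-2(\log\phi_0^+)''=V_{\xi+4,\eta},\qquad V_{\xi,\eta}-2(\log\phi_0^-)''=V_{\xi,\eta-4}.$$
This proves the first two claims. For the last claim, translate the frame by $c$ as well. ∎

### 4.2. The solution of a given admissible type

Let $\epsilon$ be admissible, and scale so that $\Delta=2k$. Summing the second condition in (3) over the $s$ classes of $\Lambda$ modulo $\Delta$ gives

$$
k=hs. \tag{17}
$$

The set $\Lambda$ is invariant under translation by $4$ and has $2s$ classes modulo $4k$. It therefore has $2s/k=2/h$ classes modulo $4$. Define pairs $\mathbf M_i=(M_i^+,M_i^-)$ as follows.

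* If $h=1$, let $\Lambda^\pm$ be the two classes, and put
$$M_i^\pm=\{x\in\Lambda^\pm:n_i(x)=1\}.$$
* If $h=2$, let $\Lambda^\pm=\Lambda$, and put
$$M_i^+=\{x:n_i(x)\ge1\},\qquad M_i^-=\{x:n_i(x)=2\}.$$

These are Maya diagrams, by (3) and because $\operatorname{Re}\lambda_j\to\pm\infty$ as $j\to\pm\infty$. Put

$$
w_i=\big(\log(\tau_{\mathbf M_{i+1}}/\tau_{\mathbf M_i})\big)'. \tag{18}
$$

The Wronskians in Theorem 2 are $\tau_i=\tau_{\mathbf M_i}$, computed in any frame common to $\mathbf M_0,\dots,\mathbf M_p$.

**Proposition 10.** *The functions (18) form a rational solution of (1) of type $\epsilon$, with potentials $U_i=U_{\mathbf M_i}$.*

*Proof.* In passing from $\mathbf M_i$ to $\mathbf M_{i+1}$, exactly one of the two diagrams changes. It gains the point $\lambda_i$ if $\epsilon_i=1$ and loses it if $\epsilon_i=-1$.

The two Wronskians therefore differ by one eigenfunction with eigenvalue $\lambda_i$, and $r_+-r_-$ changes by $\epsilon_i$. By (14), the relations (2) hold with $U_i=U_{\mathbf M_i}$. By (16), $w_i$ is rational and $w_i=-\epsilon_iz+O(1/z)$.

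It remains to prove periodicity. We have $n_{i+p}(x+\Delta)=n_i(x)$ and $2\Delta\in4\mathbb Z$, so $\mathbf M_{i+2p}=\mathbf M_i+2\Delta$. Lemma 9 gives
$$w_{i+2p}=w_i,\qquad U_{2p}=U_0+2\Delta.$$
By (2), the sum $\sum_{i=0}^{2p-1}w_i$ has derivative $-\Delta$. Its expansion at infinity has no constant term, so it equals $-\Delta z$.

Thus $(w_i)_i$ solves the chain with period $2p$ and shift $2\Delta$. The sequence $(w_{i+p})_i$ solves the same chain and has the same type. Lemma 6 gives $w_{i+p}=w_i$, and (1) follows. ∎

## 5. Proofs of Theorems 1–3, and seed solutions

**Proof of Theorems 2 and 3.** Let $w$ be a solution holomorphic in a sector of opening greater than $3\pi/2$. This covers every rational solution, and a branch of every algebraic solution.

By Lemma 7 and Proposition 8, $w$ is odd and its type is admissible. By Lemma 6, $w$ equals the rational solution (18) of that type. Conversely, every admissible type occurs, by Proposition 10. This proves Theorem 2 and the first two assertions of Theorem 3.

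For sharpness, let $p\geq3$. Let $y=D_{-1/2}(\sqrt2\,z)$ be the parabolic cylinder function that solves $y''=z^2y$. For every $\delta>0$ it is asymptotic to a nonzero multiple of $z^{-1/2}e^{-z^2/2}$ in $|\arg z|\le3\pi/4-\delta$. So it has no zeros there for large $|z|$.

Take $\Delta=2(p-2)$ and
$$
w_0=-w_1=y'/y,\quad\lambda_0=\lambda_1=0,\qquad w_i=-z,\quad\lambda_i=2i-3\quad(2\le i\le p-1).
$$
The relations (2) hold with $U_0=U_2=z^2$ and $U_p=z^2+\Delta$, so this is a solution of (1). It is holomorphic in sectors of every opening less than $3\pi/2$.

Its multiplicities are $2,1,\dots,1$. Condition (3) would force them all to have the same parity, so the solution is not rational. ∎

**Proof of Theorem 1.** By Theorem 2 we must count admissible types.

Condition (3) forces every multiplicity to be congruent to $h$ modulo $2$. Thus $h$, and $k=hs$, are determined by the parameters.

The condition $\Lambda+2\Delta/k=\Lambda$ says that $Q$ is invariant under multiplication by $e^{4\pi\mathrm i/k}$. If $h=1$, then $s\equiv p\pmod 2$, and this root of unity has order $s$ for odd $p$ and order $s/2$ for even $p$. If $h=2$, then $p$ is even and the order is $s$. These are the three rows of the table.

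Suppose that one of these rows holds. A $p$-periodic sign sequence is a free choice of signs on $J(x)$ for one point $x$ in each of the $s$ classes of $\Lambda$ modulo $\Delta$. Any choice satisfying (3) has $k=hs>0$ and is admissible.

If $h=1$, the only possible walk is $+,-,+,\dots,+$. So there is exactly one admissible type.

If $h=2$, consider a walk of length $2r$. It is at height $1$ after each odd step and at height $0$ or $2$ after each even step. Only the final height is prescribed, so there are $2^{r-1}$ such walks. The product over the $s$ classes is $2^{p/2-s}$. ∎

For $p\ge3$, the Bäcklund group [2, 3] is generated by the index shift and by reflections $s_j$. If $\lambda_j=\lambda_{j+1}$, then $s_j$ acts trivially. Otherwise it interchanges $\lambda_j$ and $\lambda_{j+1}$, periodically in $j$, and sends
$$
w_j\mapsto w_j+\frac{\lambda_j-\lambda_{j+1}}{w_j+w_{j+1}},\qquad w_{j+1}\mapsto w_{j+1}-\frac{\lambda_j-\lambda_{j+1}}{w_j+w_{j+1}}.
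$$
The denominator is not identically zero, by (1).

These maps are invertible and preserve rationality. On the sequence $(\lambda_i)$ they realize every permutation of $\mathbb Z$ that commutes with $i\mapsto i+p$.

**Corollary 11.** *After scaling to $\Delta=2k$, every rational solution is a Bäcklund transform of a solution of the form*

$$
w_i=-\epsilon_iz+(-1)^i\beta/z . \tag{19}
$$

*For such a seed, all the Noumi–Yamada variables $-(w_i+w_{i+1})$ are constant multiples of $z$.*

*Proof.* Enumerate $\Lambda=\{x_r:r\in\mathbb Z\}$ as follows.

* If $h=1$, alternate between $\Lambda^+$ and $\Lambda^-$, with $x_{r+2}=x_r+4$. When $p$ is odd, $\Lambda$ is a coset of $2\mathbb Z$, and we take $x_{r+1}=x_r+2$.
* If $h=2$, take $x_{r+1}=x_r+4$.

In each case $x_{r+s}=x_r+\Delta$. A Bäcklund transformation therefore arranges that the sets $J(x_r)$ are consecutive intervals of $\mathbb Z$, with $J(x_0)$ starting at $0$. Let $\epsilon$ be the type of the transformed solution.

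The functions (19) satisfy the differential equations in (1) exactly when

$$
\lambda_{i+1}-\lambda_i=(\epsilon_i+\epsilon_{i+1})\big(1-2(-1)^i\beta\big). \tag{20}
$$

If $h=1$, take $\beta=(2-x_1+x_0)/4$, which is $0$ for odd $p$. Inside an interval the signs alternate, so both sides of (20) vanish. The interval $J(x_r)$ ends at an index $i\equiv r\pmod2$, where $\epsilon_i=\epsilon_{i+1}=1$. There (20) holds by the choice of $\beta$.

If $h=2$, take $\beta=\frac12$. Every interval starts at an even index and has even length, so both sides of (20) vanish for even $i$. If $i$ is odd and does not end an interval, the walk is at height $0$ or $2$ after step $i$. Then $\epsilon_{i+1}=-\epsilon_i$, and both sides vanish again. At the end of an interval both sides equal $4$.

In all cases (19) is $p$-periodic with sum $-kz$. It is thus a solution of type $\epsilon$, and Lemma 6 identifies it with the transformed solution. ∎

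## 6. Proof of Theorem 4

**(c)⇒(a).** By (16), $U$ is even and has at most double poles. For all but finitely many $\lambda$, Crum's theorem gives a basis of solutions that are quotients of Wronskians. These are meromorphic near each $a\ne0$.

The local monodromy at $a$ is therefore trivial for these $\lambda$, and by continuity for all $\lambda$. Since $a$ is at worst a regular singular point, all solutions are meromorphic there.

**(a)⇒(b).** We adapt the method of invariant spaces of Laurent series used by Oblomkov [6] and by Chalykh, Feigin and Veselov [18]. The additional ingredient is an algebra that controls the origin.

Choose $\beta$ so that $U-\beta(\beta-1)z^{-2}$ is regular at $0$, and put
$$
B=D^2-\beta(\beta-1)z^{-2},\qquad E=zD,\qquad\mathcal K=-B+z^2 .
$$

*At a point $a\neq0$.* Put $x=z-a$. By the Duistermaat–Grünbaum criterion [19, Proposition 3.3], hypothesis (a) gives an integer $m=m_a\ge0$ such that
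$$U=m(m+1)x^{-2}+O(1),$$
and such that the part of $U$ that is odd in $x$ is $O(x^{2m+1})$. Define
$$
W_a=x^{-m}\mathbb C[[x^2]]+x^{m+1}\mathbb C[[x^2]].
$$
Then $x^m\mathbb C[[x]]\subset W_a\subset x^{-m}\mathbb C[[x]]$.

The even part of $\mathcal L$ preserves each summand of $W_a$, because $-m$ and $m+1$ are its indicial roots. The odd part maps $W_a$ into $x^{m+1}\mathbb C[[x]]$. Hence $\mathcal LW_a\subset W_a$.

Put
$$\rho(z)=\prod_{a\ne0}(z-a)^{m_a},\qquad d=\deg\rho.$$
This polynomial is even, because $U$ is even.

*At the origin.* Let $\mathcal A$ be the set of finite sums
$$\sum_j(g_j+\tilde g_jE)B^j,\qquad g_j,\tilde g_j\in\mathbb C[[z^2]].$$
For $g\in\mathbb C[[z^2]]$ we have
$$
Eg=gE+zg',\qquad Bg=gB+2(g'/z)E+g'',
$$
$$
BE=EB+2B,\qquad E^2=z^2B+E+\beta(\beta-1).
$$
So $\mathcal A$ is an algebra, and it contains $\mathcal L$, $\mathcal K$ and $\rho$. The operators $B^j$ and $EB^j$ have pairwise distinct orders. Therefore the leading coefficient of any nonzero element of $\mathcal A$ is regular at $0$.

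*A finite-dimensional space.* Let $\mathcal V$ be the space of operators $P=\sum_jP_j(z)D^j$ with rational coefficients such that

1. $P\in\mathcal A$;
2. $P\,\mathbb C[[z-a]]\subset W_a$ for every $a\neq0$;
3. $P_j=O(z^{d-j})$ at infinity for every $j$.

This space contains the multiplication operator $\rho$.

It is stable under the map $P\mapsto\mathcal LP-P\mathcal K$. For conditions 1 and 2, this follows from the preceding paragraphs. For condition 3, use that both potentials are $z^2+O(1)$, together with
$$
[-D^2+z^2,\ gD^j]=-2g'D^{j+1}-g''D^j-2jzgD^{j-1}-j(j-1)gD^{j-2}.
$$

Let $P\in\mathcal V$ be nonzero of order $n$. For $a\ne0$, the operator $\rho P$ preserves $\mathbb C[[z-a]]$. Applying it successively to $1,\ z-a,\ (z-a)^2,\dots$ shows that its coefficients are regular at $a$.

By conditions 1 and 3, $\rho P_n$ is therefore a nonzero polynomial of degree at most $2d-n$. So $n\le2d$, and for each $n$ the leading coefficients lie in a finite-dimensional space. Hence $\mathcal V$ is finite-dimensional.

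The map $P\mapsto\mathcal LP-P\mathcal K$ thus has an eigenvector. That is, there are $P\neq0$ and $c\in\mathbb C$ with
$$\mathcal LP=P(\mathcal K+c).$$
Taking formal adjoints gives $P^*\mathcal L=(\mathcal K+c)P^*$.

The period-two solution $w_0=-z+\beta/z$, $w_1=-z-\beta/z$ has $U_0=z^2+\beta(\beta-1)z^{-2}$ up to a constant. So the operator
$$G=(D+z+\beta/z)(D+z-\beta/z)$$
satisfies $G\mathcal K=(\mathcal K+4)G$. Then $A=PGP^*$ is nonzero and satisfies $A\mathcal L=(\mathcal L+4)A$.

**(b)⇒(c).** We use the standard factorization of an intertwiner into Darboux steps. Put $\mathcal L_0=\mathcal L$.

Suppose that $\mathcal L_i=-D^2+U_i$ has a rational potential and admits a nonzero rational operator $A$ with $A\mathcal L_i=(\mathcal L+\Delta)A$. Choose such an $A$ of minimal order.

If $A$ has order $0$, comparing coefficients shows that $A$ is constant and $\mathcal L_i=\mathcal L+\Delta$.

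Otherwise, the kernel of $A$ on a small generic disc is nonzero, finite-dimensional and invariant under $\mathcal L_i$. It contains an eigenfunction $\psi$ with some eigenvalue $\lambda_i$. Divide on the right:
$$
A=A_1(\mathcal L_i-\lambda_i)+r_1D+r_0 .
$$
The remainder is nonzero, since otherwise $A_1$ would be an intertwiner of lower order. The remainder annihilates $\psi$, so $r_1\ne0$ and
$$w_i:=\psi'/\psi=-r_0/r_1$$
is rational.

Define $U_{i+1}$ by (2). Since $A\psi=0$, we have $A=A_2(D-w_i)$ with $A_2$ rational. Then $A_2\mathcal L_{i+1}=(\mathcal L+\Delta)A_2$, and $A_2$ has lower order than $A$.

After finitely many steps, say $p\ge1$, we reach $U_p=U+\Delta$. By induction on $i$, (2) gives $w_i=\pm z+O(1/z)$ and $U_i=z^2+O(1)$. It follows that $\sum_{i=0}^{p-1} w_i=-\Delta z/2$. So the $w_i$, extended periodically, form a rational solution of (1).

Comparison with (4) gives $\Delta=\pm2k$. If $\Delta<0$, we start instead from the formal adjoint of the operator in (b), which satisfies (b) with $-\Delta$. So we may assume $\Delta=2k$. Theorem 2 and Proposition 10 now give $U=U_{\mathbf M_0}$, which has the form (c). ∎

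## 7. The Noumi–Yamada systems

We check that the known equivalence with the chain is a bijection on solutions, including those in which some $f_i$ vanishes identically. Take $\Delta=1$, so that $\sum\alpha_i=1$, and put
$$
f_i=-(w_i+w_{i+1}),\qquad e_i=w_i-w_{i+1},\qquad R_i=f_i'-f_ie_i-\alpha_i .
$$
The differential equations in (1) are $R_i=0$.

**Odd $p$.** The linear map $w\mapsto f$ is invertible, and $e_i=\sum_{j=1}^{p-1}(-1)^{j+1}f_{i+j}$. The equations $R_i=0$ with $\sum f_i=z$ are the system $A^{(1)}_{p-1}$.

**Even $p=2g+2$.** The system is

$$
\frac z2f_i'=f_i\sum_{1\le j\le r\le g}\big(f_{i+2j-1}f_{i+2r}-f_{i+2j}f_{i+2r+1}\big)+\Big(\frac12-\sum_{r=1}^g\alpha_{i+2r}\Big)f_i+\alpha_i\sum_{r=1}^gf_{i+2r}, \tag{21}
$$

normalized by $\sum_{r=0}^gf_{2r}=\sum_{r=0}^gf_{2r+1}=z/2$. Any $f$ with this normalization comes from some $w$, which is unique up to $w_i\mapsto w_i+(-1)^i\chi(z)$.

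In the double sum in (21), the coefficient of $f_{i+2r}$ equals
$$e_i-e_{i+2r}+\sum_{1\le j<r}f_{i+2j}-\sum_{r<j\le g}f_{i+2j}.$$
The contributions of the last two sums cancel by antisymmetry. So the double sum is $\sum_{r=0}^gf_{i+2r}(e_i-e_{i+2r})$, and (21) becomes
$$
\frac z2R_i=f_i\Gamma_i,\qquad \Gamma_i:=\sum_{r=0}^gR_{i+2r}=\frac12-\sum_{r=0}^g(f_{i+2r}e_{i+2r}+\alpha_{i+2r}).
$$
Thus every solution of the chain solves (21).

Conversely, let $f$ solve (21). We have $\Gamma_{i+1}=-\Gamma_i$, and the change $w_i\mapsto w_i+(-1)^i\chi$ replaces $\Gamma_0$ by $\Gamma_0-z\chi$. So exactly one choice of $w$ has $\Gamma_0=0$, and for that choice all $R_i$ vanish.

This $w$ is polynomial in the $f_i$ and $1/z$. The bijection therefore preserves rationality, algebraicity and holomorphy in sectors. Theorems 1–3 and Corollary 11 thus hold for all the systems $A^{(1)}_{p-1}$ with $p\ge3$.
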